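\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{examples*}{Examples}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\uq}{\underline{q}}
\newcommand{\oq}{\overline{q}}

\title{Competitive Admission with Arbitrary Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Firms compete for privately informed candidates by posting a test and an acceptance rule. \citet{hancart2025} shows that, with two firms and a two-parameter family of binary tests, the unique symmetric equilibrium has maximal accuracy and minimal difficulty. I allow any number of firms, multidimensional types, arbitrary signals and any compact testing technology without conclusive signals. I give a condition on the technology that is necessary and sufficient for a symmetric pure equilibrium to exist under every prior. When lotteries over tests are available, it is a lattice condition. Under the condition, all equilibria, including asymmetric and mixed ones, yield zero profits, and their outcome is generically unique. The outcome matches productive with unproductive types so that each pair is separated as accurately as possible and just breaks even.
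\end{abstract}

\newpage

\section{Introduction}

Employers and universities seldom screen with a single pass/fail exam. They use graded tests, interviews and work samples, and these measure different abilities. A candidate who can pursue only one application goes where the procedure suits him best. A change of procedure therefore attracts some strong candidates and repels others, and it does the same to weak candidates. Whether competition settles on any procedure, and on which one, depends on how these movements are linked.

\citet{hancart2025} gives a sharp answer in an ordered environment. Two firms choose among binary tests indexed by an accuracy level and a difficulty level, and candidates differ along one dimension. His Theorem 1 states that there is a unique symmetric pure equilibrium, in which accuracy is maximal and the test is the easiest one whose high signal is worth accepting. He leaves richer signals open, noting that they call for a theory of difficulty beyond the binary case. The theorem also does not cover unordered sets of tests, or asymmetric and mixed equilibria.

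This paper removes these restrictions and finds the exact domain on which the result survives. There can be any number of firms. Types and signals live in arbitrary spaces, and no order is imposed on tests. I keep only compactness and the absence of conclusive signals.

The starting point is to look at two types at a time: a good one, whom firms want, and a bad one, whom they do not. The procedures that best separate such a pair form a frontier, and this frontier is always totally ordered by difficulty, whatever the signals. The remaining question is whether points on different frontiers can be reached by one procedure. I call the technology \textit{coherent} when certain combinations of this kind can.

Theorem \ref{th:char} describes all equilibria of a coherent technology. Profits are zero. Good and bad types can be matched so that every pair lies on its frontier and breaks even, which implies that no easier point of the frontier is profitable. Maximal accuracy and minimal difficulty thus hold pair by pair. The outcome is generically unique, and it then does not depend on the number of firms, on tie-breaking or on whether firms may randomise.

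Theorem \ref{th:domain} shows that coherence cannot be weakened. If it fails, there is a prior with no symmetric pure equilibrium. Taken together, the theorems say that any technology that guarantees existence also delivers the characterisation and generic uniqueness.

Section \ref{sec:special} makes the condition easier to check. Coherence holds if the feasible acceptance probabilities form a lattice, up to dominance. The converse is true when firms can use lotteries over tests. The family of \citet{hancart2025} reduces to the simplest lattice, a chain. His equilibrium outcome is therefore the outcome of \textit{every} equilibrium, for any number of firms (Corollary \ref{cor:source}).

The matching is what protects an equilibrium. Since each pair is on its frontier, a firm cannot attract a good type without attracting his bad partner, and it must raise the partner's acceptance probability at least proportionally. Conversely, without coherence the prior can be chosen so that every break-even procedure is vulnerable to some rival procedure.

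\subsection*{Relation to the literature}

The game, the undercutting logic and the idea that competition drives difficulty down to the break-even point are due to \citet{hancart2025}. He also observes that with two types his result covers arbitrary sets of binary tests. The accuracy order is from \citet{lehmann1988}, and the difficulty order from \citet{hancart2024}, who studies a single decision-maker offering a menu of tests. My existence proof lets each bad type choose a good type to mimic. That device comes from his paper and from \citet{glazer2004}.

Non-existence through cream-skimming goes back to \citet{rothschild1976}. The matching in Theorem \ref{th:char} resembles a stable outcome with imperfectly transferable utility \citep{demange1985,noldeke2018}, although the masses to be matched are endogenous here. Theorem \ref{th:domain} is a maximal domain result in the spirit of \citet{gul1999}. The description of a lattice by its two-dimensional projections, used in Section \ref{sec:lattice}, is classical \citep{topkis1976}.

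For price competition, mixed equilibria are known to yield zero profits under boundedness conditions and can yield positive profits without them \citep{harrington1989,baye1999}. See \citet{xu2026} for a recent extension to segmented markets. In those models a firm's offer is a price. Here it is a function of the type, offers can cross many times, and attracting more candidates can lower profits, so a different argument is needed.

\section{Model}

There are $n\geq2$ firms and a unit mass of agents. An agent privately knows his type $\theta$, drawn from a prior $F$ on a standard Borel space $\Theta$. Accepting him is worth $v(\theta)$ to a firm, where $v$ is bounded and measurable. Types of value zero do not affect profits and are dropped. The sets of \textit{good} types $G=\{v>0\}$ and \textit{bad} types $B=\{v<0\}$ are non-empty. I write $d\nu=v\,dF$ and $\nu=\nu^+-\nu^-$, with $\nu^+$ on $G$ and $\nu^-$ on $B$.

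A test is an experiment $\pi:\Theta\to\Delta X$ with any signal space $X$. A selection procedure is a feasible test together with a measurable rule $\alpha:X\to[0,1]$. It induces the \textit{acceptance curve} $q(\theta)=\int\alpha(x)\,\pi(dx\vert\theta)$, and I identify procedures with their curves. The \textit{technology} $Q$ is the set of all these curves. Because the rule is unrestricted,
\begin{equation}\label{eq:garble}
q\in Q,\ \lambda\in[0,1]\quad\Longrightarrow\quad \lambda q\in Q\ \text{ and }\ 1-\lambda(1-q)\in Q.
\end{equation}

Firms post curves $q_1,\dots,q_n$ at the same time. Each agent sees them and applies to one firm with the highest $q_i(\theta)$. If type $\theta$ picks firm $i$ with probability $\phi_i(\theta)$, that firm earns $\int\phi_iq_i\,d\nu$. The \textit{outcome} is $M=\max_iq_i$, and $M_{-i}=\max_{j\neq i}q_j$ is the best offer of $i$'s rivals.

An \textit{equilibrium} is any subgame-perfect equilibrium. Firms may randomise independently, agents observe the realised curves, and ties may be broken in any measurable way. A curve $q$ is a \textit{symmetric equilibrium} if, in some equilibrium, all firms post $q$ with probability one.

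\subsection{Feasible tests}

The only standing restriction on the technology is the following.

\begin{assumption}\label{as:main}
(1) $Q$ is compact and metrisable under pointwise convergence. (2) Every curve in $Q$ other than the constants $0$ and $1$ takes its values in $(0,1)$.
\end{assumption}

For $g\in G$ and $b\in B$, the \textit{frontier} of the pair is
\[
\gamma_{gb}(y)=\min\{q(b):q\in Q,\ q(g)\geq y\},\qquad y\in[0,1].
\]

\begin{lemma}\label{lem:frontier}
The frontier is continuous and strictly increasing, with $\gamma_{gb}(0)=0$, $\gamma_{gb}(1)=1$ and $\gamma_{gb}(y)\leq y$. Both $y/\gamma_{gb}(y)$ and $(1-y)/(1-\gamma_{gb}(y))$ are non-increasing on $(0,1)$.
\end{lemma}

Appendix \ref{app:proofs} contains the proofs.

The two ratios are the likelihood ratios of $g$ against $b$ after acceptance and after rejection. In the order of \citet{hancart2024}, a binary test is more difficult than another when both of these are higher. Lemma \ref{lem:frontier} therefore says that raising $y$ along the frontier lowers difficulty, however many signals lie behind the decision.

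\begin{definition}[Tight and unrationed pairs]
A function $r:T\to[0,1]$ on a set $T\subseteq\Theta$ is pairwise feasible if $r(b)\geq\gamma_{gb}(r(g))$ for all good $g$ and bad $b$ in $T$. The pair $(g,b)$ is tight if equality holds. A tight pair is unrationed if $\gamma_{gb}(\lambda r(g))>\lambda r(b)$ for every $\lambda>1$ with $\lambda r(g)\leq1$.
\end{definition}

Tightness is maximal accuracy for the pair: no procedure accepts $g$ as often and $b$ less often. A tight pair is unrationed if its probabilities cannot be obtained from another procedure by turning away successful candidates at random. Feasible curves are pairwise feasible, and so are their pointwise maxima and minima. I call $Q$ \textit{strict} if every $\gamma_{gb}(y)/y$ is strictly increasing. In that case all tight pairs with $r(g)>0$ are unrationed.

A \textit{configuration} is a pairwise feasible $r:T\to(0,1)$ on a finite set $T$ containing good and bad types. Its tight pairs are the edges of a bipartite graph on $T$, and its \textit{components} are the connected components of this graph. It is \textit{feasible} if it is the restriction of a curve in $Q$.

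\begin{definition}[Coherence]
A configuration is anchored if each of its components contains an unrationed pair. The technology is coherent if every anchored configuration is feasible.
\end{definition}

Coherence involves neither the prior nor the number of firms.

\begin{examples*}
The first two examples are coherent by the results of Section \ref{sec:special}.
\begin{enumerate}
\item The family of binary tests in \citet{hancart2025}.
\item Let $(\Theta,\ell)$ be a compact metric space, say of skill vectors. Allow every test with $\pi(A\vert\theta)\leq e^{\ell(\theta,\theta')}\pi(A\vert\theta')$ for all events $A$ and all $\theta,\theta'$, so that similar types are hard to tell apart.\footnote{\citet{dwork2012} use this constraint as a fairness requirement.} Then $Q$ consists of the functions $q$ such that $q$ and $1-q$ satisfy the same inequalities. It is closed under pointwise maxima and minima.
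\item Take types $(b,g_1,g_2)$ and two binary tests with pass probabilities $(0.2,0.5,0.6)$ and $(0.2,0.4,0.7)$. Every curve has $q(g_1)-q(b)\leq0.3$ and $q(g_2)-q(b)\leq0.5$, and none attains both bounds. The configuration $(0.2,0.5,0.7)$ is anchored and infeasible, so this technology is not coherent.
\end{enumerate}
\end{examples*}

\subsection{Discussion}

\paragraph{Applications and payoffs} As in the baseline model of \citet{hancart2025}, each agent applies once, wages are fixed and capacity is unlimited. I do not relax these features.

\paragraph{Two kinds of randomisation} A mixed strategy is resolved before agents apply. A lottery over tests that is resolved afterwards is itself a test. If all such lotteries are feasible, $Q$ is convex. The two theorems do not assume this.

\section{Analysis}

I consider priors with $\E[v]<0$, so that accepting everyone is unprofitable.\footnote{If $\E[v]\geq0$, accepting everyone is a symmetric equilibrium for every technology, since any other curve attracts nobody.} Call $q\in Q$ \textit{competitive} if
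\begin{equation}\label{eq:comp}
\int q\,d\nu=0\qquad\text{and}\qquad\int_{\{t>q\}}t\,d\nu\leq0\quad\text{for all }t\in Q.
\end{equation}

\begin{lemma}\label{lem:sym}
Suppose $\E[v]<0$. A curve is a symmetric equilibrium if and only if it is competitive. It can then be supported by uniform tie-breaking.
\end{lemma}

The characterisation rests on a matching between good and bad types.

\begin{definition}[Balance]
A measurable, pairwise feasible $r:\Theta\to[0,1]$ is balanced if there is a measure $m$ on $G\times B$ that has marginals $r\,d\nu^+$ and $r\,d\nu^-$ and is concentrated on the tight pairs of $r$.
\end{definition}

If $r$ is balanced and positive, then for every bounded measurable $h$,
\begin{equation}\label{eq:split}
\int h\,d\nu=\int\left[\frac{h(g)}{r(g)}-\frac{h(b)}{r(b)}\right]dm(g,b).
\end{equation}
The population thus splits into two-type markets. In each of them $r$ is maximally accurate and breaks even. By Lemma \ref{lem:frontier}, easier points of the frontier earn at most zero there, and harder points at least zero.

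\begin{theorem}\label{th:char}
Suppose $Q$ is coherent, $\E[v]<0$, and $\int q\,d\nu>0$ for some $q\in Q$.
\begin{enumerate}
\item[(i)] A curve in $Q$ is a symmetric equilibrium if and only if it is non-zero and balanced.
\item[(ii)] There are symmetric equilibria $\uq$ and $\oq$, independent of $n$, with the following property. In every equilibrium, each firm's expected profit is zero and, with probability one, $M$ is balanced and
\[
\uq\leq M_{-i}\leq M\leq\oq\qquad F\text{-almost everywhere, for every firm }i.
\]
\item[(iii)] Multiply the value of every good type by $\kappa>0$. Among the $\kappa$ for which the hypotheses still hold, all but countably many give $\uq=\oq$ almost everywhere. If $Q$ is strict, all of them do.
\end{enumerate}
\end{theorem}

When $\uq=\oq$, almost every type receives this acceptance probability from at least two firms, and a higher one from none. With two firms, both must post this curve with probability one, up to a null set of types.

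The exception in (iii) cannot be removed. Take two types, so that coherence is automatic, with $\nu(g)=1$ and $\nu(b)=-2$. Let two binary tests have pass probabilities $(0.8,0.4)$ and $(0.2,0.05)$ for $(g,b)$. The second is profitable and the first exactly breaks even. Every curve $(y,y/2)$ with $y\in[0.3,0.8]$ is feasible and balanced, and hence an equilibrium.

The main step in (ii) is to rule out positive profits. A balanced curve is safe against any rivals, because whenever it attracts a bad type it also attracts his good partner. Now imagine a tax on the value of good types, and take a curve that is balanced after tax. A firm that posts it earns at least the tax revenue on the good types it attracts. For each quantile of the outcome, I choose a tax that collects at least the profit available at that quantile. The resulting deviations are together worth more than industry profit, unless industry profit is zero.

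The second theorem identifies coherence as the largest possible domain.

\begin{theorem}\label{th:domain}
For any $n\geq2$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Q$ is coherent.
\item[(b)] A symmetric equilibrium exists for every prior with $\E[v]<0$.
\item[(c)] A symmetric equilibrium exists for every finitely supported prior with $\E[v]<0$.
\end{enumerate}
If $\Theta$ is a bounded interval with $0$ removed, $v(\theta)=\theta$ and $Q$ is equicontinuous, they are also equivalent to existence for every prior with a positive density and $\E[v]<0$.
\end{theorem}

A prior at which existence fails must admit a profitable curve, since otherwise rejecting everyone is an equilibrium. It therefore satisfies the hypotheses on the prior in Theorem \ref{th:char}.

Necessity is proved by induction on the number of good types. With one good type, a deviator gains a discrete amount by shedding any bad type. The best way to accept the good type with a given probability therefore cannot change when the prior changes slightly, so one procedure must be best against all bad types at once. For the inductive step, the configurations already known to be feasible serve as deviations. Under a suitable prior, they force the equilibrium to approach a given configuration with one more good type.

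\paragraph{Comparative statics} Proposition 2 of \citet{hancart2025} shows that a likelihood ratio improvement in the pool raises every type's acceptance probability. This conclusion extends to all coherent technologies, and a weaker shift is enough.

\begin{proposition}\label{pr:cs}
Let $F$ and $F'$ have the same null sets and satisfy the hypotheses of Theorem \ref{th:char}. Suppose that, for some $c>0$, $dF'/dF\geq c$ on $G$ and $dF'/dF\leq c$ on $B$. Then $\uq$ and $\oq$ are almost everywhere weakly higher under $F'$ than under $F$.
\end{proposition}

\section{Lattice technologies and Ordered types}\label{sec:special}

\subsection{Lattice technologies}\label{sec:lattice}

Say that $q$ \textit{dominates} $r$ if $q\geq r$ on $G$ and $q\leq r$ on $B$. The technology has the \textit{lattice property} if, for all $q,q'\in Q$, each of $\max\{q,q'\}$ and $\min\{q,q'\}$ is dominated by a curve in $Q$. The maximum is what a firm would obtain by letting each candidate choose between the two procedures. The minimum is what it would obtain if each candidate faced the procedure he likes less.

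\begin{proposition}\label{pr:lattice}
The lattice property implies coherence. If $Q$ is convex or strict, coherence implies the lattice property.
\end{proposition}

When lotteries over tests are feasible, a symmetric equilibrium therefore exists for every prior if and only if $Q$ has the lattice property. Appendix \ref{app:example} shows that in general coherence is strictly weaker.

\subsection{Ordered types}

Let types be real numbers with $v(\theta)=\theta$. Suppose curves are also defined at the marginal type $0$, and that Assumption \ref{as:main}(2) holds there too. The technology has \textit{uniformly best curves} if, for each $p\in[0,1]$, some $q_p\in Q$ with $q_p(0)=p$ dominates every $q\in Q$ with $q(0)=p$. A single test with the monotone likelihood ratio property is an example, whatever its number of signals \citep{karlin1956}.

\begin{proposition}\label{pr:ump}
A technology with uniformly best curves has the lattice property. Under the hypotheses of Theorem \ref{th:char}, its symmetric equilibria are, up to null sets, the curves $q_p$ with $p>0$ and $\int\theta q_p(\theta)\,dF=0$.
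\end{proposition}

I now return to the model of \citet{hancart2025}. Types lie in a bounded interval, whose endpoints I discard, and $F$ has a density, which I take to be positive. Tests are binary. The probability $\pi_{\sigma,d}(\theta)\in(0,1)$ of the high signal is non-decreasing in $\theta$ and continuous in $(\sigma,d)$ on a compact rectangle $\Sigma\times D$. For $\theta>\theta'$, consider the ratios
\[
\frac{\pi_{\sigma,d}(\theta)}{\pi_{\sigma,d}(\theta')}\qquad\text{and}\qquad\frac{1-\pi_{\sigma,d}(\theta)}{1-\pi_{\sigma,d}(\theta')}.
\]
Accuracy $\sigma$ weakly raises the first and weakly lowers the second. Difficulty $d$ weakly raises both. Two tests that differ only in $d$ are not comparable in accuracy.

\begin{corollary}\label{cor:source}
In this model, suppose $\E[\theta]<0$ and $\int\theta\pi_{\sigma,d}\,dF>0$ for some test. Let $\sigma^*=\max\Sigma$, $W(d)=\int\theta\pi_{\sigma^*,d}\,dF$ and $d^*=\min\{d:W(d)\geq0\}$. For every $n\geq2$, the curve
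\[
q^*=\pi_{\sigma^*,d^*}+\frac{W(d^*)}{W(d^*)-\E[\theta]}\,(1-\pi_{\sigma^*,d^*})
\]
is a symmetric equilibrium. In every equilibrium, with probability one, $M_{-i}=M=q^*$ almost everywhere for each firm $i$.
\end{corollary}

Theorem 1 of \citet{hancart2025} obtains this outcome for two firms, symmetric pure strategies and uniform tie-breaking.

\section{Conclusion}

Maximal accuracy and minimal difficulty do not depend on binary signals, ordered tests or symmetric play. Applied to matched pairs of types, they describe every equilibrium of every technology for which a symmetric equilibrium is guaranteed to exist. Coherence identifies these technologies exactly.

Some questions remain. An incoherent technology can have symmetric equilibria at particular priors, and I have not described these or its mixed equilibria. I have also not treated multiple applications, which would add a winner's curse to the selection effects studied here.

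\appendix

\section{Proofs}\label{app:proofs}

\subsection{Preliminary results}\label{app:prelim}

A \textit{market} is a finite signed measure $\nu$ with $\nu^+$ on $G$, $\nu^-$ on $B$ and $\nu(\Theta)<0$. Competitiveness and balance make sense for any market, and neither changes when $\nu$ is multiplied by a positive constant. Every finitely supported market is a positive multiple of $v\,dF$ for a finitely supported prior. For such a market, $\nu^+_g$ and $\nu^-_b$ denote the masses of single types.

Each type defines an element $q\mapsto q(\theta)$ of the space $C(Q)$ of continuous functions on $Q$. This space is separable and its Borel sets are generated by the evaluations, so the resulting map $\Theta\to C(Q)$ is Borel. A Borel map from a Polish space to a second countable space becomes continuous in some finer Polish topology with the same Borel sets \citep[Theorem 13.11]{kechris1995}. Applying this to the map just defined together with $v$, I fix a Polish topology on $\Theta$ in which $G$ and $B$ are open and $Q$ is equicontinuous. In particular, $(q,\theta)\mapsto q(\theta)$ is jointly continuous. Any Polish topology with these properties will do.

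I use three standard facts on weak convergence of finite measures on a Polish space. Finitely supported measures are dense. A bounded family is relatively compact if and only if it is uniformly tight. Finally, $\int h_k\,d\mu_k\to\int h\,d\mu$ if $\mu_k\to\mu$, the $h_k$ are uniformly bounded and, for $\mu$-almost every $x$, $x_k\to x$ implies $h_k(x_k)\to h(x)$ \citep[Theorem 5.5]{billingsley1968}.

\begin{lemma}\label{lem:dev}
The expected profits $u_i$ in any equilibrium satisfy $\sum_iu_i=\E\int M\,d\nu$ and, for every $t\in Q$,
\[
u_i\geq\E\int_{\{t>M_{-i}\}}t\,d\nu,\qquad\text{and}\qquad u_i\geq\E\int_{\{t\geq M_{-i}\}}t\,d\nu\quad\text{if }t\neq1.
\]
In particular, $u_i\geq0$.
\end{lemma}

\begin{proof}
The identity holds because type $\theta$ is accepted with probability $M(\theta)$. For the first bound, let firm $i$ post $\lambda t$ with $\lambda\uparrow1$. A type with $t>M_{-i}$ eventually strictly prefers firm $i$. A type with $0<t\leq M_{-i}$ never applies to it, and a type with $t=0$ contributes nothing. For the second bound, let it post $1-\lambda(1-t)$, which exceeds $t$ everywhere by Assumption \ref{as:main}(2). A type with $t\geq M_{-i}$ strictly prefers firm $i$, and any other type eventually strictly prefers a rival. Dominated convergence gives both bounds.
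\end{proof}

\subsection{Proof of Lemma \ref{lem:frontier}}

Constant curves are feasible, so $\gamma_{gb}(y)\leq y$. Assumption \ref{as:main}(2) gives $\gamma_{gb}(1)=1$ and $\gamma_{gb}(y)>0$ for $y>0$. Applying \eqref{eq:garble} to a minimiser gives, for $\lambda\in[0,1]$,
\[
\gamma_{gb}(\lambda y)\leq\lambda\gamma_{gb}(y),\qquad 1-\gamma_{gb}(1-\lambda(1-y))\geq\lambda(1-\gamma_{gb}(y)).
\]
These are the two monotonicity claims, and the first implies that $\gamma_{gb}$ is strictly increasing.

I show that $\gamma$ is jointly continuous in $(g,b,y)$. Lower semicontinuity follows by taking a convergent subsequence of minimisers. Upper semicontinuity is trivial at $y=1$. If $y<1$ and $q$ is a minimiser, then for $\lambda<1$ the curve $1-\lambda(1-q)$ satisfies the constraint strictly, and so satisfies it at all nearby points. Letting $\lambda\uparrow1$ gives upper semicontinuity. \qed

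\medskip
Two consequences are used repeatedly.
\begin{enumerate}
\item[(T1)] Let $(g,b)$ be tight for $r$, let $t$ be pairwise feasible, and let $t(g)\geq r(g)>0$. Then $t(b)/r(b)\geq t(g)/r(g)$. If equality holds, the pair is tight for $t$. If equality holds and the pair is unrationed for $r$, then $t=r$ on the pair.
\item[(T2)] If a component of a configuration has no unrationed pair, multiplying the configuration on that component by a factor slightly above one gives another configuration.
\end{enumerate}
Fact (T1) follows from $t(b)\geq\gamma_{gb}(t(g))\geq r(b)\,t(g)/r(g)$. For (T2), on a tight pair that is not unrationed, $\gamma_{gb}(y)/y$ is constant on an interval to the right of $r(g)$. Such pairs stay tight, and slack pairs stay slack by continuity.

\subsection{Proof of Lemma \ref{lem:sym}}

In any market, a competitive curve $q$ also satisfies
\begin{equation}\label{eq:weak}
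\int_{\{t\geq q\}}t\,d\nu\leq0\quad\text{for all }t\in Q.
\end{equation}
For $t=1$ this follows from $\nu(\Theta)<0$. Otherwise apply \eqref{eq:comp} to $1-\lambda(1-t)$ and let $\lambda\uparrow1$. Under uniform tie-breaking, a deviation to $t$ earns $\frac1n\int_{\{t\geq q\}}t\,d\nu+\frac{n-1}{n}\int_{\{t>q\}}t\,d\nu\leq0$. So a competitive curve is a symmetric equilibrium.

Conversely, let $q$ be a symmetric equilibrium. By Lemma \ref{lem:dev}, $\int q\,d\nu=\sum_ju_j\geq0$, so $q\neq1$. The second bound with $t=q$ gives $u_i\geq\sum_ju_j$ for each $i$. As $n\geq2$, all profits are zero. The first bound then gives \eqref{eq:comp}. \qed

\subsection{Proof of Theorem \ref{th:char}}

I first record properties of balanced functions and of limits. I then construct the taxed curves, use them to show that profits are zero, and deduce the theorem.

\begin{lemma}\label{lem:bal}
Let $r$ be positive and balanced in a market $\nu$, and let $t$ be measurable and pairwise feasible.
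\begin{enumerate}
\item[(a)] $\int r\,d\nu=0$ and $\int_{\{t>r\}}t\,d\nu\leq0$. Hence $r$ is competitive if it belongs to $Q$.
\item[(b)] $\int_{\{r\geq t\}}r\,d\nu\geq0$ and $\int_{\{r>t\}}r\,d\nu\geq0$.
\item[(c)] If $t\geq r$ $\nu^+$-a.e., then $t\geq r$ $|\nu|$-a.e.\ and $\int t\,d\nu\leq0$. If moreover $\int t\,d\nu=0$, then $t$ is balanced, and $t=r$ $|\nu|$-a.e.\ when $Q$ is strict.
\item[(d)] If $t$ is positive and balanced in a market $\nu'\geq\nu+\epsilon\nu^+$, where $\epsilon>0$, then $t\geq r$ $|\nu|$-a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ balance $r$, and put $x=t/r$. By (T1), on $m$-almost every pair $x(g)\geq1$ implies $x(b)\geq x(g)$. For each integral in (a) and (b), the bracket in \eqref{eq:split} therefore has the stated sign.

In (c), $x(b)\geq x(g)\geq1$ $m$-a.e., which gives the first two claims. If $\int t\,d\nu=0$, then $x(b)=x(g)$ $m$-a.e. By (T1), the measure $x(g)\,dm$ balances $t$, and $x=1$ on almost every pair when $Q$ is strict.

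For (d), apply (a) to $t$ in $\nu'$ and (b) to $r$ in $\nu$:
\[
0\geq\int_{\{r>t\}}r\,d\nu'\geq\int_{\{r>t\}}r\,d\nu+\epsilon\int_{\{r>t\}}r\,d\nu^+\geq\epsilon\int_{\{r>t\}}r\,d\nu^+.
\]
So $t\geq r$ $\nu^+$-a.e., and (c) applies.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $\nu_k$ and $\nu$ be markets with $\nu_k^\pm\to\nu^\pm$ weakly, and let $q_k\to q$ in $Q$. If each $q_k$ is competitive in $\nu_k$, then $q$ is competitive in $\nu$. The same holds for balance.
\end{lemma}

\begin{proof}
The zero-profit condition passes to the limit. Fix $t\in Q$ with $t\neq0$. The sets $\{q=\lambda t\}$, $\lambda\in(0,1)$, are disjoint, so all but countably many are $|\nu|$-null. For such $\lambda$,
\[
\int_{\{\lambda t>q\}}t\,d\nu=\lim_k\int_{\{\lambda t>q_k\}}t\,d\nu_k\leq0.
\]
Letting $\lambda\uparrow1$ gives \eqref{eq:comp}.

If $m_k$ balances $q_k$, its marginals are bounded by $\nu_k^+$ and $\nu_k^-$. The $m_k$ are thus uniformly tight, and a subsequence converges to some $m$ with marginals $q\,d\nu^+$ and $q\,d\nu^-$. By joint continuity of $\gamma$, $\int[q(b)-\gamma_{gb}(q(g))]\,dm=0$. The integrand is non-negative, so $m$ is concentrated on tight pairs.
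\end{proof}

\begin{lemma}\label{lem:tax}
Let $Q$ be coherent, $\nu$ a market, and $r:\Theta\to[0,1]$ continuous and pairwise feasible. There are a measure $\tau$ with $0\leq\tau\leq\nu^+$ and a curve $s\in Q$ such that $s$ is competitive and balanced in $\nu-\tau$,
\[
s\geq r\quad\tau\text{-a.e.},\qquad\text{and}\qquad\int r\,d\tau\geq\int r\,d\nu.
\]
\end{lemma}

\begin{proof}
If $\nu^+=0$, take $\tau=0$ and $s=0$. Otherwise, suppose first that $\nu$ has finite support $T$, with good types $S$ and bad types $B_0$.

\textit{A fixed point.} Let $c_{gb}(y)=\gamma_{gb}(y)/y$, extended continuously to $y=0$. For $y\in\prod_{g\in S}[0,r(g)]$ and $a=(a_b)_b\in\Delta(S)^{B_0}$, put
\[
e_g(y,a)=\nu^+_g-\sum_b\nu^-_b\,a_{bg}\,c_{gb}(y_g).
\]
Map $(y,a)$ to the set of $(y',a')$ such that each $y'_g$ maximises $y'_g\,e_g(y,a)$ on $[0,r(g)]$, and each $a'_b$ is supported on the maximisers of $g\mapsto\gamma_{gb}(y_g)$. Kakutani's theorem gives a fixed point $(y,a)$. There, $e_g>0$ implies $y_g=r(g)$, and $e_g<0$ implies $y_g=0$. Define
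\[
\tau_g=\max\{e_g,0\},\quad s_0(g)=y_g,\quad s_0(b)=\max_g\gamma_{gb}(y_g),\quad m_{gb}=\nu^-_b\,a_{bg}\,s_0(b).
\]
Pairs with $m_{gb}>0$ are tight for $s_0$; call them matched. The marginals of $m$ are $\nu^-_bs_0(b)$ and $(\nu^+_g-e_g)y_g=(\nu^+_g-\tau_g)s_0(g)$.

If $t$ is pairwise feasible and $t(g)\geq y_g$ on $S$, then $t(b)\geq c_{gb}(y_g)t(g)$ for all pairs. Averaging over $a_b$ gives
\begin{equation}\label{eq:tax}
\int t\,d\nu\leq\sum_ge_g\,t(g)\leq\int t\,d\tau.
\end{equation}
This applies to $t=r$. It remains to find $s\in Q$ with $s\geq s_0$ on $T$ that is competitive and balanced in $\nu-\tau$. If $y=0$, then \eqref{eq:tax} holds for all $t\in Q$, and $s=0$ will do.

\textit{Making the fixed point feasible.} Let $y\neq0$. Then $s_0>0$ on $B_0$ and every bad type is matched. An unmatched good type has $a_{bg}=0$ for all $b$, and so $\tau_g=\nu^+_g$.

Consider the pairwise feasible $s\geq s_0$ on $T$ with $s(g)/s_0(g)=s(b)/s_0(b)$ on matched pairs. They form a compact set containing $s_0$. Choose one that maximises $\sum_Ts$. By (T1), matched pairs remain tight, and $m_{gb}\,s(b)/s_0(b)$ has marginals $s\,d(\nu^+-\tau)$ and $s\,d\nu^-$. In particular $\int s\,d(\nu-\tau)=0$.

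If $s$ took the value $1$, it would do so at a good type, as every bad type is in a tight pair. It would then equal $1$ on all of $B_0$, giving $\int s\,d(\nu-\tau)\leq\nu(\Theta)<0$. So $s<1$. By maximality every good type is in a tight pair, so $s>0$. By maximality and (T2), every component contains an unrationed pair. Thus $s$ is an anchored configuration, and coherence extends it to a curve in $Q$. This curve is positive and balanced in $\nu-\tau$, and so competitive by Lemma \ref{lem:bal}(a).

\textit{General markets.} Take finitely supported markets with $\nu_k^\pm\to\nu^\pm$, and the corresponding $(\tau_k,s_k)$. Since $\tau_k\leq\nu_k^+$, along a subsequence $\tau_k\to\tau\leq\nu^+$ and $s_k\to s$. By Lemma \ref{lem:closed}, $s$ is competitive and balanced in $\nu-\tau$. The relations $\int\max\{r-s_k,0\}\,d\tau_k=0$ and $\int r\,d\tau_k\geq\int r\,d\nu_k$ pass to the limit because $r$ is continuous.
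\end{proof}

\begin{lemma}\label{lem:exist}
If $Q$ is coherent, every market has a curve in $Q$ that is competitive and balanced.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:tax} with $r=1$. The curve $s$ breaks even in the market $\nu-\tau$, so $s\neq1$, and hence $s<1$ everywhere. Since $s\geq1$ $\tau$-a.e., we get $\tau=0$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $Q$ is coherent and $\E[v]<0$, expected profits are zero in every equilibrium.
\end{lemma}

\begin{proof}
Let $U=\sum_iu_i$. For $z\in(0,1)$, define the quantile
\[
r_z(\theta)=\min\{x:\Pr[M(\theta)\leq x]\geq z\}.
\]
It is continuous in $\theta$ because $Q$ is equicontinuous. It is pairwise feasible because $M(b)\geq\gamma_{gb}(M(g))$ and quantiles commute with the increasing homeomorphism $\gamma_{gb}$. Put $w(z)=\int r_z\,d\nu$. By Lemma \ref{lem:dev} and Fubini's theorem, $U=\int_0^1w(z)\,dz$.

Apply Lemma \ref{lem:tax} to $r_z$. The curve $s$ is not $1$, and $\int_{\{s\geq M_{-i}\}}s\,d(\nu-\tau)\geq0$ for every realisation. This is Lemma \ref{lem:bal}(b) if $s\neq0$, and is trivial otherwise. Lemma \ref{lem:dev} gives
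\[
u_i\geq\E\int_{\{s\geq M_{-i}\}}s\,d\tau\geq\int r_z(\theta)\Pr[M_{-i}(\theta)\leq r_z(\theta)]\,d\tau.
\]
Firms randomise independently, so for each $\theta$,
\[
\prod_i\Pr[M_{-i}(\theta)\leq r_z(\theta)]=\Pr[M(\theta)\leq r_z(\theta)]^{n-1}\geq z^{n-1}.
\]
Summing over $i$ and using the inequality of arithmetic and geometric means,
\[
U\geq nz^{1-1/n}\int r_z\,d\tau\geq nz^{1-1/n}w(z).
\]
Also $w(z)\leq\nu^+(G)$. If $U>0$, we obtain the contradiction
\[
U\leq\int_0^1\min\Big\{\nu^+(G),\frac Un\,z^{1/n-1}\Big\}dz<\int_0^1\frac Un\,z^{1/n-1}dz=U.
\]
As each $u_i\geq0$, all profits are zero.
\end{proof}

I can now prove the theorem. Let $\nu_\kappa=\kappa\nu^+-\nu^-$. The $\kappa>0$ with $\nu_\kappa(\Theta)<0<\max_{q\in Q}\int q\,d\nu_\kappa$ form an open interval $I$ containing $1$, and each $|\nu_\kappa|$ has the same null sets as $F$. For $\kappa\in I$, let $s_\kappa$ be the curve given by Lemma \ref{lem:exist} in $\nu_\kappa$. Neither $0$ nor $1$ is competitive there, so $s_\kappa$ takes values in $(0,1)$. Let $\uq$ and $\oq$ be limits of $s_\kappa$ along sequences $\kappa\uparrow1$ and $\kappa\downarrow1$. By Lemma \ref{lem:closed} they are competitive and balanced in $\nu$. Hence they are positive, and they are symmetric equilibria.

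\textit{Part (ii).} Fix an equilibrium. For $\kappa<1$ in $I$, write $\nu=\nu_\kappa+(1-\kappa)\nu^+$. Lemmas \ref{lem:zero}, \ref{lem:dev} and \ref{lem:bal}(b) give
\[
0=u_i\geq(1-\kappa)\E\int_{\{s_\kappa\geq M_{-i}\}}s_\kappa\,d\nu^+.
\]
So with probability one, $M_{-i}>s_\kappa$ $\nu^+$-a.e. Taking the limit along the sequence, $M_{-i}\geq\uq$ $\nu^+$-a.e. By Lemma \ref{lem:bal}(c), this holds $F$-a.e.\ and $\int M\,d\nu\leq0$. The expectation of this integral is zero, so it vanishes with probability one, and then $M$ is balanced by the same lemma. Such an $M$ is a non-zero maximum of feasible curves, so it is positive. Lemma \ref{lem:bal}(d) gives $M\leq s_\kappa$ a.e.\ for every $\kappa>1$ in $I$, and so $M\leq\oq$ a.e.

\textit{Part (i).} A non-zero balanced curve is a symmetric equilibrium by Lemmas \ref{lem:bal}(a) and \ref{lem:sym}. The converse follows from (ii).

\textit{Part (iii).} Write $\uq_\kappa$ and $\oq_\kappa$ for the extreme equilibria in $\nu_\kappa$. For $\kappa<\kappa'$ in $I$, Lemma \ref{lem:bal}(d) gives $\oq_\kappa\leq\uq_{\kappa'}$ a.e. The open intervals $(\int\uq_\kappa\,dF,\int\oq_\kappa\,dF)$ are therefore disjoint, and only countably many are non-empty. If $Q$ is strict, apply Lemma \ref{lem:bal}(c) with $r=\uq_\kappa$ and $t=\oq_\kappa$. \qed

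\subsection{Proof of Theorem \ref{th:domain}}

Lemmas \ref{lem:exist} and \ref{lem:sym} show that (a) implies (b), and (b) contains (c). In the interval case, the usual topology has the properties required in Appendix \ref{app:prelim}, and every finitely supported prior is a weak limit of priors with positive densities. Existence for the latter then implies (c), by compactness of $Q$ and Lemma \ref{lem:closed}.

It remains to show that (c) implies (a). Assume (c), so that every finitely supported market has a competitive curve. Let $A_k$ be the statement that every anchored configuration with at most $k$ good types is feasible. Lemma \ref{lem:one} implies $A_1$, and Lemma \ref{lem:step} completes the induction.

\begin{lemma}\label{lem:one}
Let $g\in G$ and $y\in(0,1)$, and let $B_0\subseteq B$ be finite and non-empty. Some $q\in Q$ has $q(g)=y$ and $q(b)=\gamma_{gb}(y)$ for all $b\in B_0$.
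\end{lemma}

\begin{proof}
The set $Z=\{q|_{B_0}:q\in Q,\ q(g)=y\}$ is compact and contains the constant $y$. By \eqref{eq:garble}, $\min_{z\in Z}z_b=\gamma_{gb}(y)>0$. For a strictly positive probability vector $\rho$ on $B_0$, put
\[
\kappa(\rho)=\min_{z\in Z}\rho\cdot z/y\in(0,1],\qquad\nu_\rho=\kappa(\rho)\delta_g-\rho,
\]
where $\delta_g$ is the unit mass at $g$.

If $\kappa(\rho)=1$, let $q_\rho=1$. Otherwise $\nu_\rho+\epsilon\delta_g$ is a market for small $\epsilon>0$. Its competitive curves have $q(g)>y$, for if not, a curve attaining the minimum in $\kappa(\rho)$ would earn at least $\epsilon y$ in \eqref{eq:weak}. Letting $\epsilon\downarrow0$, Lemma \ref{lem:closed} gives a curve $q_\rho$ that is competitive in $\nu_\rho$ and has $q_\rho(g)\geq y$. In both cases $\int q_\rho\,d\nu_\rho=0$. Hence
\[
z(\rho)=\frac{y}{q_\rho(g)}\,q_\rho|_{B_0}
\]
belongs to $Z$ and minimises $\rho\cdot z$ there.

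I claim that $z(\cdot)$ is locally constant. Take $\rho$ and $\rho'$, labelled so that $q_\rho(g)\leq q_{\rho'}(g)$, and write $z=z(\rho)$ and $z'=z(\rho')$. If $q_\rho=1$, then $q_{\rho'}=1$ and $z=z'$. Otherwise apply \eqref{eq:weak} to $q_\rho$ with $t=(q_\rho(g)/q_{\rho'}(g))\,q_{\rho'}$. After rescaling, it reads $\rho\cdot z\leq\sum_{b:z'_b\geq z_b}\rho_bz'_b$. Since $\rho'\cdot(z'-z)\leq0$,
\[
\sum_{b:z'_b<z_b}\rho_bz'_b\leq\rho\cdot(z'-z)\leq(\rho-\rho')\cdot(z'-z)\leq\|\rho-\rho'\|_1.
\]
Each term on the left is at least $\min_b\rho_b\gamma_{gb}(y)$. If $\rho$ and $\rho'$ lie in a small enough neighbourhood of a given positive vector, the sum must therefore be empty. Then $z'\geq z$, and $\rho'\cdot z'\leq\rho'\cdot z$ forces $z'=z$.

The positive probability vectors form a connected set, so $z(\cdot)$ is constant. Its value minimises $\rho\cdot z$ for every $\rho$, and hence minimises each coordinate.
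\end{proof}

The next lemma is a version of Hall's marriage condition.

\begin{lemma}\label{lem:hall}
Suppose $A_k$ holds. Let $q\neq0$ be competitive in a finitely supported market $\nu$, and let $S$ be a set of at most $k$ good types in the support. Let $N(S)$ be the set of bad types in the support that form a tight pair of $q$ with some type in $S$. Then
\[
\sum_{g\in S}\nu^+_gq(g)\leq\sum_{b\in N(S)}\nu^-_bq(b).
\]
\end{lemma}

\begin{proof}
I first show that every configuration $r$ with a single component and at most $k$ good types is feasible. Let $\lambda\geq1$ be the largest number such that $\lambda r$ is at most $1$ and pairwise feasible. By (T1), the tight pairs of $r$ are tight for $\lambda r$. If $\lambda r$ takes the value $1$, it equals $1$ throughout by connectedness, so $r$ is constant and feasible. Otherwise $\lambda r$ is a configuration with one component, and it is anchored by (T2) and the choice of $\lambda$. Then $\lambda r$ is feasible by $A_k$, and $r$ is feasible by \eqref{eq:garble}.

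By summing over components, I may assume that the tight pairs of $q$ connect $S\cup N(S)$. Define $r=q$ on $S$ and $r(b)=\max_{g\in S}\gamma_{gb}(q(g))$ for each bad type in the support. This configuration has a single component, so it extends to some $t\in Q$. We have $t=q$ on $S\cup N(S)$ and $t<q$ at the other bad types in the support. The other good types contribute non-negatively to \eqref{eq:weak}, and the inequality follows.
\end{proof}

\begin{lemma}\label{lem:step}
For $k\geq1$, $A_k$ implies $A_{k+1}$.
\end{lemma}

\begin{proof}
Let $r$ be an anchored configuration on $T$ with $k+1$ good types.

\textit{Removing a good type.} In each component, choose an unrationed pair and call its good type the root. Let $g_0$ be a good type at maximal graph distance from the root of its component. Let $P$ be the set, possibly empty, of bad types whose only neighbour is $g_0$. Put $C=T\setminus(\{g_0\}\cup P)$.

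The restriction $r|_C$ is anchored. If the maximal distance is zero, we have removed one of $k+1$ components. Otherwise $g_0$ is not a root, and the chosen pairs remain. Shortest paths from the other good types to their roots avoid $g_0$ and $P$, and each remaining bad type has a remaining neighbour. By $A_k$, some $t\in Q$ equals $r$ on $C$.

\textit{The market.} Let $E$ be the set of tight pairs of $r|_C$. For $\epsilon>0$, define $\nu_\epsilon$ on $T$ by
\[
\int h\,d\nu_\epsilon=\sum_{(g,b)\in E}\left[(1+\epsilon)\frac{h(g)}{r(g)}-\frac{h(b)}{r(b)}\right]+\epsilon^2\left[(|P|+\epsilon)\frac{h(g_0)}{r(g_0)}-\sum_{b\in P}\frac{h(b)}{r(b)}\right].
\]
Since $\gamma_{gb}(y)\leq y$, we have $r(b)\leq r(g)$ on tight pairs, strictly so on unrationed ones. So $\nu_\epsilon$ is a market with support $T$ for small $\epsilon$. Let $q_\epsilon$ be competitive in it, and pass to a sequence $\epsilon\downarrow0$ along which $q_\epsilon\to q_0\in Q$. Put $x_\epsilon=q_\epsilon/r$ and $x_0=q_0/r$ on $T$. It suffices to show that $x_0=1$.

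\textit{Step 1: $x_0=1$ on $C$.} Evaluate \eqref{eq:weak} for $q_\epsilon$ at the curve $t$. By (T1), a pair $(g,b)\in E$ contributes $0$ if $x_\epsilon(g)>1$. It contributes at least $\epsilon$ otherwise. The remaining terms are $O(\epsilon^2)$. So for small $\epsilon$ we have $x_\epsilon(b)\geq x_\epsilon(g)>1$ on every pair in $E$, and in particular $q_\epsilon\neq0$. Zero profit gives $\sum_E[x_\epsilon(b)-x_\epsilon(g)]=O(\epsilon)$. Hence $x_0\geq1$ is constant on each component of $r|_C$. Each component has an unrationed pair, so the constant is $1$ by (T1).

\textit{Step 2: $x_0(g_0)\geq1$.} Suppose not. For bad $b\in C$ we then have $q_0(b)=r(b)>\gamma_{g_0b}(q_0(g_0))$. So for small $\epsilon$, $x_\epsilon(g_0)<1$ and the set $N(\{g_0\})$ for $q_\epsilon$ is contained in $P$. Each $b$ in this set has $q_\epsilon(b)=\gamma_{g_0b}(q_\epsilon(g_0))\leq x_\epsilon(g_0)\,r(b)$, by Lemma \ref{lem:frontier}. Lemma \ref{lem:hall} now gives $(|P|+\epsilon)x_\epsilon(g_0)\leq|P|\,x_\epsilon(g_0)$, which is impossible as $q_\epsilon>0$. This proves the step. By (T1), it follows that $x_0(b)\geq x_0(g_0)\geq1$ for $b\in P$.

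\textit{Step 3: $x_0$ is constant on $\{g_0\}\cup P$.} For $b\in P$ and good $g\in C$,
\[
q_0(b)\geq r(b)>\gamma_{gb}(r(g))=\gamma_{gb}(q_0(g)).
\]
So for small $\epsilon$, the $k$ good types of $C$ form tight pairs of $q_\epsilon$ only with types in $C$. Lemma \ref{lem:hall} gives $\int_Cq_\epsilon\,d\nu_\epsilon\leq0$. Total profit is zero, so $\sum_{b\in P}x_\epsilon(b)\leq(|P|+\epsilon)x_\epsilon(g_0)$. In the limit, together with Step 2, this gives $x_0(b)=x_0(g_0)$ for all $b\in P$.

\textit{Step 4: $x_0(g_0)=1$.} If $g_0$ forms a tight pair of $r$ with some $b\in C$, then $1=x_0(b)\geq x_0(g_0)$ by (T1). If not, $\{g_0\}\cup P$ is a component of $r$. It contains an unrationed pair, and Step 3 and (T1) give $x_0(g_0)=1$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:cs}}

Normalise the second market to $d\nu'=v\,dF'/c$, so that $\nu'^+\geq\nu^+$ and $\nu'^-\leq\nu^-$. Use primes for the objects in the proof of Theorem \ref{th:char} built from $\nu'$. For $\kappa>1$ near $1$, $\nu'_\kappa\geq\nu+(\kappa-1)\nu^+$, so Lemma \ref{lem:bal}(d) gives $s'_\kappa\geq\oq$ a.e. For $\kappa<1$ near $1$, $\nu'\geq\nu_\kappa+(1-\kappa)\nu_\kappa^+$, so it gives $\uq'\geq s_\kappa$ a.e. Take limits along the defining sequences. \qed

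\subsection{Proof of Proposition \ref{pr:lattice}}

Suppose the lattice property holds. The functions dominated by a feasible curve are then closed under finite maxima and minima. Let $r$ be a configuration on $T$ in which every type is in a tight pair. For each good $g$ and bad $b$ in $T$, choose $q_{gb}\in Q$ with $q_{gb}(g)\geq r(g)$ and $q_{gb}(b)\leq r(b)$. The function $\max_g\min_bq_{gb}$ dominates $r$ on $T$, and hence so does some $q\in Q$. On a tight pair, (T1) gives $1\geq q(b)/r(b)\geq q(g)/r(g)\geq1$. So $q=r$ on $T$. In particular, $Q$ is coherent.

Conversely, let $Q$ be coherent and either strict or convex. Maxima and minima of feasible curves are pairwise feasible, so it suffices to dominate every pairwise feasible function by a feasible curve. By compactness of $Q$, it suffices to do so on each finite set $T$ containing good and bad types.

Let $R$ be the compact set of pairwise feasible functions on $T$. Each element of $R$ is dominated by one that is undominated in $R$. In an undominated $r$, every type is in a tight pair, since otherwise its value could be improved. It follows that if $r$ takes the value $0$ or $1$, it is constant and thus feasible. Otherwise it is a configuration. If $Q$ is strict, this configuration is anchored and so feasible.

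If $Q$ is convex, each $\gamma_{gb}$ is convex, and so is $R$. An undominated point of $R$ is a convex combination of extreme points with positive weights, and each of these must be undominated. It is therefore enough to show that an undominated extreme point $r$ that is a configuration is anchored. Suppose one of its components has no unrationed pair. For each tight pair in it, $\gamma_{gb}(y)/y$ is constant on some interval $[r(g),y']$ with $y'>r(g)$. By convexity and $\gamma_{gb}(0)=0$, the frontier is linear on $[0,y']$. Multiplying $r$ on the component by $1+\epsilon$ or by $1-\epsilon$ then keeps it in $R$ for small $\epsilon$, which contradicts extremality. \qed

\subsection{Proof of Proposition \ref{pr:ump}}

Write $w(p)=\int q_p\,d\nu$ and take $p<p'$. The curve $q_p$ dominates $(p/p')q_{p'}$. Hence $q_p<q_{p'}$ on $B$ and $w(p)\geq(p/p')w(p')$. The curve $q_{p'}$ dominates $1-\frac{1-p'}{1-p}(1-q_p)$, so $q_p\leq q_{p'}$ on $G$. The $q_p$ thus form a chain. If $q(0)=p\leq p'=q'(0)$, then $q_{p'}$ dominates $\max\{q,q'\}$ and $q_p$ dominates $\min\{q,q'\}$. This is the lattice property.

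Let $p>0$ and $w(p)=0$. Replacing $t$ by a curve that dominates it weakly raises $\int_{\{t>q_p\}}t\,d\nu$, so only deviations $q_{p'}$ matter. If $p'\leq p$, the set $\{q_{p'}>q_p\}$ is empty. If $p'>p$, it contains $B$, and the integral is at most $w(p')\leq0$. So $q_p$ is competitive.

Conversely, a symmetric equilibrium $q$ is positive and balanced, and it is dominated by $q_p$ with $p=q(0)>0$. By (T1), the two curves agree on every tight pair of $q$, and so almost everywhere. In particular $w(p)=0$. \qed

\subsection{Proof of Corollary \ref{cor:source}}

The set $Q$ is a continuous Hausdorff image of $\Sigma\times D\times[0,1]^2$, and signals are never conclusive, so Assumption \ref{as:main} holds. Write $D=[\underline d,\overline d]$ and $\pi_d=\pi_{\sigma^*,d}$, and define
\[
H_{\sigma,d}(\theta)=\frac{\pi_{\sigma,d}(\theta)}{\pi_{\sigma,d}(0)},\qquad L_{\sigma,d}(\theta)=\frac{1-\pi_{\sigma,d}(\theta)}{1-\pi_{\sigma,d}(0)}.
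\]
Let $q$ be a curve based on the test $(\sigma,d')$, with $q(0)=p$. For $\theta>0$ we have $L_{\sigma,d'}\leq H_{\sigma,d'}$, and therefore $q\leq pH_{\sigma,d'}$ and $1-q\geq(1-p)L_{\sigma,d'}$. For $\theta<0$ these inequalities are reversed. By the monotonicity of the ratios in $\sigma$ and $d$, the curve $q$ is dominated by
\[
pH_{\sigma^*,d}\quad\text{for all }d\geq d',\qquad\text{and by}\qquad1-(1-p)L_{\sigma^*,d}\quad\text{for all }d\leq d'.
\]
This gives uniformly best curves in each of three cases.
\begin{enumerate}
\item If $p\leq\pi_{\overline d}(0)$, take $q_p=pH_{\sigma^*,\overline d}$, which has the form $\lambda\pi_{\overline d}$ with $\lambda\in[0,1]$.
\item If $p\geq\pi_{\underline d}(0)$, take $q_p=1-(1-p)L_{\sigma^*,\underline d}$, which has the form $\pi_{\underline d}+\alpha(1-\pi_{\underline d})$ with $\alpha\in[0,1]$.
\item Otherwise $p=\pi_d(0)$ for some $d$, by continuity. Take $q_p=\pi_d$, which equals both displayed functions.
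\end{enumerate}

Next, $W(d)/\pi_d(0)=\int\theta H_{\sigma^*,d}\,dF$ is strictly increasing in $d$. Indeed, for $d>d'$ the ratio $\pi_d/\pi_{d'}$ is non-decreasing in $\theta$. It is not constant, since otherwise the two tests would be comparable in accuracy. So $\theta(H_{\sigma^*,d}-H_{\sigma^*,d'})$ is non-negative, and positive on an interval. Also $W(\overline d)>0$, because $H_{\sigma^*,\overline d}$ dominates every $H_{\sigma,d}$ and some test is profitable.

I now look for the curves $q_p$ with $p>0$ that break even. There is none in case 1. In case 2, breaking even requires $W(\underline d)\geq0$, so that $d^*=\underline d$, and $\alpha=W(\underline d)/(W(\underline d)-\E[\theta])$. In case 3 it requires $W(d)=0$, so that $d=d^*$. In both cases the curve is $q^*$. By Proposition \ref{pr:ump}, $\uq=\oq=q^*$ almost everywhere. Hence $q^*$ is competitive, and Theorem \ref{th:char}(ii) gives the rest. \qed

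\section{A coherent technology without the lattice property}\label{app:example}

Let $\Theta=\{g_1,b_1,g_2,b_2\}$. Let $Q^0$ be the technology of the second example, with $\ell(g_i,b_i)=\log2$ and distance $\log100$ between types of different indices. It is coherent, and $\gamma_{g_ib_i}(y)=\max\{y/2,2y-1\}$. Put $r=(2/3,1/3,1/3,1/6)\in Q^0$. Let $O$ be the set of curves in $Q^0$ at sup-distance less than $0.01$ from $r$ or from $1-r$. Let $Q$ be generated by the binary tests whose pass probabilities lie in $Q^0\setminus O$. Then $Q^0\setminus O\subseteq Q\subseteq Q^0$, and Assumption \ref{as:main} holds.

Take a curve in $O$ and any type. Replacing the value at that type by the value at the other type with the same index gives a curve in $Q^0\setminus O$. So $Q$ and $Q^0$ have the same restrictions to proper subsets of $\Theta$, and the same frontiers. No curve in $O$ is anchored. Near $1-r$ there are no tight pairs. Near $r$, the component of $g_2$ is contained in $\{g_2,b_2\}$, and this pair is not unrationed because the value at $g_2$ is below $2/3$. Hence $Q$ is coherent.

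Every pass probability $\pi\in Q^0$ has $|\pi(g_1)-\pi(b_1)|\leq1/3$. The curve $r$ can therefore only come from the tests $\pi=r$ and $\pi=1-r$, and so $r\notin Q$. Yet every type is in a tight pair of $r$. By the first paragraph of the proof of Proposition \ref{pr:lattice}, $Q$ does not have the lattice property.

\end{document}
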